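\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof of Hessian estimates]{A short proof of the Hessian estimates for special Lagrangian equations with critical and supercritical phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the interior Hessian estimates of Wang and Yuan for the special Lagrangian equation with critical and supercritical phases by one application of the maximum principle to a function of two points. The proof uses only calculus and linear algebra. It gives an explicit bound, exponential in the square of the gradient, in every dimension.
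\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the interior Hessian estimates for the special Lagrangian equation
\begin{equation}
F(D^{2}u)=\sum_{i=1}^{n}\arctan\lambda_{i}=\Theta \label{sLag}
\end{equation}
in the range $|\Theta|\geq(n-2)\pi/2$. Here $\lambda_{1}\geq\cdots\geq\lambda_{n}$ are the eigenvalues of $D^{2}u$ and the phase $\Theta$ is a constant. The estimates are due to Wang and Yuan \cite{WdY2}.

Harvey and Lawson \cite{HL} introduced (\ref{sLag}) as the condition for the gradient graph $(x,Du(x))$ to be calibrated, and hence volume minimizing. The phase is called \emph{critical} if $|\Theta|=(n-2)\pi/2$ and \emph{supercritical} if $|\Theta|$ is larger. Yuan \cite{Y} found that these are exactly the phases for which the level set of $F$ is convex.

Our result is the following.

\begin{theorem}\label{main}
Suppose that $n\geq2$, that $|\Theta|\geq(n-2)\pi/2$, and that $u$ is a smooth solution of (\ref{sLag}) in $B_{R}(0)\subset\mathbb{R}^{n}$. Then
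\begin{equation}
\sqrt{1+|D^{2}u(0)|^{2}}\leq\exp\Big[32n\Big(\osc_{B_{R}(0)}Du\Big)^{2}\big/R^{2}\Big]. \label{est}
\end{equation}
In particular, for $n\geq3$,
\begin{equation}
|D^{2}u(0)|\leq C(n)\exp\Big[C(n)\sup_{B_{R}(0)}|Du|^{p}/R^{p}\Big] \label{estWY}
\end{equation}
holds both with $p=2n-2$ and with $p=2n-4$.
\end{theorem}

The main theorem of \cite{WdY2} is (\ref{estWY}), with $p=2n-2$ for all the above phases and with $p=2n-4$ for the critical one. Estimate (\ref{est}) lowers these powers to $2$, except at the critical phase in dimension three, where the power was already $2$. We do not claim that $2$ is optimal; in dimension two the first power suffices \cite{WY2}. The restriction on the phase cannot be dropped, because of the singular solutions of Nadirashvili--Vl\u{a}du\c{t} \cite{NV} and Wang--Yuan \cite{WdY1}.

Hessian estimates in dimension two go back to Heinz \cite{H}. Warren and Yuan \cite{WY1,WY3} settled dimension three, and Chen, Warren and Yuan \cite{CWY} treated convex solutions. The general proof in \cite{WdY2} starts from a Jacobi inequality for $\ln\sqrt{1+\lambda_{1}^{2}}$, which must be justified also where $\lambda_{1}$ is a multiple eigenvalue. It then applies the mean value and Sobolev inequalities of Michael and Simon \cite{MS}, and finishes with an induction on integrals of the elementary symmetric functions of $D^{2}u$. Later, C. Li \cite{L} gave a compactness proof for supercritical phases, and Ding \cite{D} reached Lipschitz phases through an Allard type regularity theorem. Shankar \cite{S} found a pointwise proof for critical and supercritical phases. It combines the Jacobi inequality with a doubling argument, an Alexandrov type theorem and Savin's small perturbation theorem, and its constant is not explicit.

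We use none of these tools. Instead we compare the Taylor remainder
\[
u(y)-u(x)-Du(x)\cdot(y-x)
\]
with a function $f(r)$ of $r=|y-x|$ plus a cut-off term. Suppose that the difference has a positive maximum. We move $x$ in an arbitrary direction, and move $y$ by the projection of that direction perpendicular to $y-x$. The second variation produces a matrix $N$ lying on the lower side of the tangent plane to $\{F=\Theta\}$ at $D^{2}u(x)$. By convexity, $F(N)\leq\Theta$. On the other hand, $N$ is obtained from $D^{2}u(y)$ by making it block diagonal, raising one diagonal entry, and subtracting a multiple of the identity of order $r$. We choose $f$ so that $\arctan f''$ is linear in $r$. Raising the entry then gains more phase than the subtraction loses, and $F(N)>\Theta$, a contradiction.

Besides convexity, the argument relies on the Lipschitz continuity of $\arctan$, which bounds the phase lost in the subtraction. This step has no counterpart for $\sum\ln\lambda_{i}$, in agreement with Pogorelov's singular solutions of the Monge--Amp\`{e}re equation \cite{P}.

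Localized two-point comparison with a concave modulus is the method of Ishii and Lions \cite{IL}. C. Li and Wei \cite{LWe} applied a two-point function to gradient estimates for (\ref{sLag}) with subcritical phase in dimension three. The work closest to ours is that of Hung, Liu and Trudinger \cite{HLT}, to whom we owe the idea of proving interior Hessian estimates by a localized multi-point maximum principle. They treat the Monge--Amp\`{e}re equation and the $\sigma_{2}$ equation, for which the estimate in all dimensions is due to Z. Li and Wu \cite{LWu}. This includes (\ref{sLag}) with $n=3$ and $\Theta=\pi/2$. Their proof uses three collinear points, a logarithmic profile, a reflected variation, and inequalities specific to $\sigma_{2}$. They also report an earlier two-point argument of theirs for the same equations, which we know only from its description in \cite{HLT}. Apart from the profile and the position of the cut-off, our test function is a rescaled limit of their three-point function as two of the points merge. What we add is the projected variation, which gives the matrix inequality (\ref{matrix}) with no cross terms to estimate, and the comparison of phases, which works in all dimensions and for all the phases at once.

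\medskip
\textbf{Notation.} Subscripts on $u$ denote partial derivatives, and $\osc_{B}Du=\sup_{x,y\in B}|Du(x)-Du(y)|$. For a real symmetric matrix $A$ of any size, $|A|$ is the operator norm and $F(A)$ is the sum of the arctangents of the eigenvalues. The matrix $A'$ is $A$ with its first row and column removed, and $\diag(a,A')$ is the block diagonal matrix with blocks $a\in\mathbb{R}$ and $A'$. Constants that depend only on $n$ are written $C(n)$.

\section{Preliminary inequalities}

Throughout this section $n\geq2$, $(n-2)\pi/2\leq\Theta<n\pi/2$, and $\Gamma$ is the set of symmetric $n\times n$ matrices $A$ with $F(A)\geq\Theta$.

The function $F(A)$ is the imaginary part of a smooth branch of $\ln\det(I+\sqrt{-1}A)$. Differentiating, we find
\begin{equation}
DF(A)X=\tr\big[(I+A^{2})^{-1}X\big], \label{DF}
\end{equation}
and, when $A$ is diagonal with entries $\lambda_{i}$,
\begin{equation}
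D^{2}F(A)(X,X)=-\sum_{i,j=1}^{n}\frac{\lambda_{i}+\lambda_{j}}{(1+\lambda_{i}^{2})(1+\lambda_{j}^{2})}X_{ij}^{2}. \label{D2F}
\end{equation}
By (\ref{DF}), $DF(A)X\geq0$ for $X\geq0$, and $DF(A)I>0$.

The first lemma is known; see \cite[Lemma 2.1]{Y} and \cite[Lemma 2.1]{WdY2}. We include a proof, using the trigonometric computation of the latter, so that nothing has to be quoted.

\begin{lemma}\label{convex}
The set $\Gamma$ is convex, and the eigenvalues of any $A\in\Gamma$ satisfy $\lambda_{n-1}\geq|\lambda_{n}|$.
\end{lemma}

\begin{proof}
Let $A\in\Gamma$ be diagonal and put $\theta_{i}=\arctan\lambda_{i}$. The inequality $F(A)\geq(n-2)\pi/2$ can be written as
\begin{equation}
\sum_{i<n}\Big(\frac{\pi}{2}-\theta_{i}\Big)\leq\frac{\pi}{2}+\theta_{n}. \label{angles}
\end{equation}
Each term on the left is positive. Hence $\theta_{n-1}+\theta_{n}\geq0$, which gives $\lambda_{n-1}\geq|\lambda_{n}|$.

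We claim that
\begin{equation}
D^{2}F(A)(X,X)\leq0\quad\text{whenever}\quad DF(A)X=0. \label{tangential}
\end{equation}
We have just seen that $\lambda_{i}+\lambda_{j}\geq0$ for $i\neq j$. So, by (\ref{D2F}), it is enough to show $\sum\lambda_{i}t_{i}^{2}\geq0$ for the numbers $t_{i}=X_{ii}/(1+\lambda_{i}^{2})$, whose sum is zero. This is clear if $\lambda_{n}\geq0$. If $\lambda_{n}<0$, the other eigenvalues are positive and the right side of (\ref{angles}) is less than $\pi/2$. Since $\tan$ is increasing and superadditive on $[0,\pi/2)$, we get $\sum_{i<n}1/\lambda_{i}\leq1/|\lambda_{n}|$. By the Cauchy--Schwarz inequality,
\[
t_{n}^{2}=\Big(\sum_{i<n}t_{i}\Big)^{2}\leq\frac{1}{|\lambda_{n}|}\sum_{i<n}\lambda_{i}t_{i}^{2}.
\]
This proves (\ref{tangential}), and by orthogonal invariance it holds for all $A\in\Gamma$.

For every symmetric $A$ there is a unique number $\tau(A)$ with $F(A+\tau(A)I)=\Theta$. The function $\tau$ is smooth by the implicit function theorem, and $\Gamma=\{\tau\leq0\}$. Given a line $A+sX$, the curve $Y(s)=A+sX+\tau(A+sX)I$ satisfies $F(Y)=\Theta$. Differentiating twice in $s$ gives $DF(Y)\dot{Y}=0$ and, by (\ref{tangential}),
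\[
\ddot{\tau}\;DF(Y)I=-D^{2}F(Y)(\dot{Y},\dot{Y})\geq0.
\]
Thus $\tau$ is convex, and so is $\Gamma$.
\end{proof}

Convexity will be used in the following two ways.

\begin{lemma}\label{two}
Let $A$, $B$ and $N$ be symmetric $n\times n$ matrices.

\emph{(i)} If $F(A)=\Theta$, then $\arctan A_{11}+F(A')\geq\Theta$.

\emph{(ii)} If $F(B)=\Theta<F(N)$, then $DF(B)(N-B)>0$.
\end{lemma}

\begin{proof}
(i) Let $S$ be the reflection $x_{1}\mapsto-x_{1}$. Both $A$ and $SAS$ lie in $\Gamma$. Hence so does their average, which is $\diag(A_{11},A')$.

(ii) For small $\varepsilon>0$, the segment from $B$ to $N-\varepsilon I$ lies in $\Gamma$. Therefore $DF(B)(N-\varepsilon I-B)\geq0$, and $DF(B)(N-B)\geq\varepsilon\,DF(B)I>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Replacing $u$ by $-u$ if necessary, we take $\Theta\geq(n-2)\pi/2$. Replacing $u(x)$ by $(2/R)^{2}u(Rx/2)$, we take $R=2$. Put $M=\osc_{B_{2}}Du$. We may assume $0<M<\infty$, since otherwise there is nothing to prove. Define $K>0$ and $\beta\in(0,\pi/2)$ by
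\[
K=4nM,\qquad\ln\sec\beta=8nM^{2}.
\]
With this notation, (\ref{est}) reads $|D^{2}u(0)|\leq\tan\beta$.

\medskip
Step 1. Let $r_{0}=\beta/K$. Since $\beta^{2}/2\leq\ln\sec\beta$, we have $r_{0}\leq1/\sqrt{n}<1$. Define $f\geq0$ on $[0,r_{0}]$ by
\[
f''(r)=\tan(\beta-Kr),\qquad f(0)=f'(0)=0.
\]
The function $f'$ is concave, and $f'(r_{0})=K^{-1}\ln\sec\beta=2M$. Hence
\begin{equation}
f(r_{0})\geq\tfrac{1}{2}r_{0}f'(r_{0})=Mr_{0}. \label{f-end}
\end{equation}
The function $f''$ is convex and decreasing, so its average over $[0,r]$ satisfies $f'(r)/r\geq f''(r/2)\geq f''(r)$. Hence
\begin{equation}
\frac{2f'(r)}{r}-f''(r)\geq f''(r/2)=\tan\Big(\beta-\frac{Kr}{2}\Big)\qquad\text{for }0<r\leq r_{0}. \label{f-gain}
\end{equation}

On the compact set $\{(x,y):|x|\leq1,\ |y-x|\leq r_{0}\}\subset B_{2}\times B_{2}$, consider
\[
Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)-f(|y-x|)-M|y-x|\,|x|^{2}.
\]
We shall show that $Z\leq0$. The first three terms add up to at most $M|y-x|$. So $Z\leq0$ where $|x|=1$, and also, by (\ref{f-end}), where $|y-x|=r_{0}$. Moreover $Z=0$ where $y=x$. If $Z$ is positive somewhere, it therefore attains its maximum at a pair $(x,y)$ with $|x|<1$ and $0<r=|y-x|<r_{0}$, near which it is smooth. Rotate the coordinates so that $y-x=re_{1}$, and write
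\[
A=D^{2}u(y),\qquad B=D^{2}u(x).
\]

\medskip
Step 2. At the maximum, the conditions $\partial_{y_{1}}^{2}Z\leq0$ and $D_{x}Z=0$ read
\begin{gather}
A_{11}\leq f''(r)=\tan(\beta-Kr), \label{A11}\\
Be_{1}+2Mx=\frac{f'(r)+M|x|^{2}}{r}\,e_{1}. \label{first}
\end{gather}
Given $v=(v_{1},v')\in\mathbb{R}^{n}$, move $x$ to $x+tv$ and $y$ to $y+t(0,v')$. The difference of the two points becomes $(r-tv_{1})e_{1}$. For small $t$, the value of $Z$ is thus
\[
u\big(y+t(0,v')\big)-u(x+tv)-(r-tv_{1})\big[u_{1}(x+tv)+M|x+tv|^{2}\big]-f(r-tv_{1}).
\]
Its second derivative at $t=0$ is nonpositive:
\begin{align*}
0\geq{}&\langle A'v',v'\rangle-\langle Bv,v\rangle-r\langle D^{2}u_{1}(x)v,v\rangle-2Mr|v|^{2}\\
&+2v_{1}\langle Be_{1}+2Mx,v\rangle-f''(r)v_{1}^{2}.
\end{align*}
By (\ref{first}) and (\ref{f-gain}), the second line equals
\[
\Big[\frac{2f'(r)+2M|x|^{2}}{r}-f''(r)\Big]v_{1}^{2}\geq\tan\Big(\beta-\frac{Kr}{2}\Big)v_{1}^{2}.
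\]
Since $v$ is arbitrary, we have the matrix inequality
\begin{equation}
N:=\diag\Big(\tan\Big(\beta-\frac{Kr}{2}\Big),A'\Big)-2MrI\ \leq\ B+rD^{2}u_{1}(x). \label{matrix}
\end{equation}

\medskip
Step 3. Differentiating (\ref{sLag}) once in $x_{1}$ gives $DF(B)\,D^{2}u_{1}(x)=0$. So (\ref{matrix}) implies $DF(B)(N-B)\leq0$, and Lemma \ref{two}(ii) yields
\begin{equation}
F(N)\leq\Theta. \label{below}
\end{equation}
On the other hand, Lemma \ref{two}(i) and (\ref{A11}) give $F(A')\geq\Theta-(\beta-Kr)$. Subtracting $2Mr$ from an eigenvalue lowers its arctangent by strictly less than $2Mr$. Hence
\[
F(N)>\Big(\beta-\frac{Kr}{2}\Big)+F(A')-2nMr\geq\Theta+\frac{Kr}{2}-2nMr=\Theta.
\]
This contradicts (\ref{below}). Therefore $Z\leq0$.

\medskip
Step 4. At $x=0$, the inequality $Z\leq0$ says that
\[
u(y)-u(0)-Du(0)\cdot y\leq f(|y|)\leq\tfrac{1}{2}|y|^{2}\tan\beta\qquad\text{for }|y|\leq r_{0}.
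\]
So the largest eigenvalue of $D^{2}u(0)$ is at most $\tan\beta$. By Lemma \ref{convex}, this eigenvalue equals $|D^{2}u(0)|$. Thus
\[
\sqrt{1+|D^{2}u(0)|^{2}}\leq\sec\beta=\exp(8nM^{2}).
\]
In the original scale $M=(2/R)\osc_{B_{R}}Du$, and (\ref{est}) follows.

Finally, let $n\geq3$ and $L=\sup_{B_{R}}|Du|/R$. Both $p=2n-2$ and $p=2n-4$ are at least $2$, so $L^{2}\leq1+L^{p}$. Since $\osc_{B_{R}}Du\leq2RL$, estimate (\ref{est}) gives
\[
|D^{2}u(0)|\leq\exp(128nL^{2})\leq e^{128n}\exp(128nL^{p}),
\]
which is (\ref{estWY}). \qed

\begin{thebibliography}{WdY2}

\bibitem[CWY]{CWY} J. Chen, M. Warren and Y. Yuan, \emph{A priori estimate for convex solutions to special Lagrangian equations and its application}, Comm. Pure Appl. Math. 62 (2009), 583--595.

\bibitem[D]{D} Q. Ding, \emph{Hessian estimates for Lagrangian mean curvature equation with Lipschitz critical and supercritical phases}, arXiv:2411.07511.

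\bibitem[HL]{HL} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem[H]{H} E. Heinz, \emph{On elliptic Monge--Amp\`{e}re equations and Weyl's embedding problem}, J. Analyse Math. 7 (1959), 1--52.

\bibitem[HLT]{HLT} J.-Y. Hung, J. Liu and N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[L]{L} C. Li, \emph{A compactness approach to Hessian estimates for special Lagrangian equations with supercritical phase}, Nonlinear Anal. 187 (2019), 434--437.

\bibitem[LWe]{LWe} C. Li and W. Wei, \emph{Sharp small-height estimates for subcritical special Lagrangian equations in dimension three}, arXiv:2610.01986.

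\bibitem[LWu]{LWu} Z. Li and K. Wu, \emph{Interior Hessian estimates for the quadratic Hessian equation}, arXiv:2608.23233.

\bibitem[MS]{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb{R}^{n}$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem[NV]{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'{e} Anal. Non Lin\'{e}aire 27 (2010), 1179--1188.

\bibitem[P]{P} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, Washington, D.C., 1978.

\bibitem[S]{S} R. Shankar, \emph{Hessian estimates for special Lagrangian equation by doubling}, Anal. PDE 19 (2026), 339--352.

\bibitem[WdY1]{WdY1} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013), 1157--1177.

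\bibitem[WdY2]{WdY2} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. 136 (2014), 481--499; arXiv:1110.1417.

\bibitem[WY1]{WY1} M. Warren and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. 62 (2009), 305--321.

\bibitem[WY2]{WY2} M. Warren and Y. Yuan, \emph{Explicit gradient estimates for minimal Lagrangian surfaces of dimension two}, Math. Z. 262 (2009), 867--879.

\bibitem[WY3]{WY3} M. Warren and Y. Yuan, \emph{Hessian and gradient estimates for three dimensional special Lagrangian equations with large phase}, Amer. J. Math. 132 (2010), 751--770.

\bibitem[Y]{Y} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006), 1355--1358.

\end{thebibliography}

\end{document}
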